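\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}_a}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sper}{Sper}

\begin{document}

\title{Nash constructible functions are sums of signs of arc-analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Nash constructible functions on any real algebraic set, and more generally on any arc-symmetric semialgebraic set, are exactly the sums of signs of arc-analytic semialgebraic functions. This was known for compact algebraic sets, by a theorem of Bonnard. We also characterize these functions by a local integrality condition. It follows that the operator $\varphi\mapsto\frac12(\varphi^4-\varphi^2)$ preserves Nash constructibility on non-compact sets, which answers a question of McCrory and Parusi\'nski.
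\end{abstract}

\section{Introduction}
\label{sec:intro}

An integer-valued function on a semialgebraic set is \emph{constructible} if it takes finitely many values and its level sets are semialgebraic. A function $\varphi$ on a real algebraic set $V$ is \emph{Nash constructible} if it is a finite sum
\begin{equation}
\label{eq:def}
\varphi(x)=\sum_i m_i\,\chi\big(p_i^{-1}(x)\cap T_i\big),
\end{equation}
where $m_i\in\Z$, each $p_i:Z_i\to V$ is a proper regular map of real algebraic sets, $T_i$ is a connected component of $Z_i$, and $\chi$ is the Euler characteristic. Writing $Z_i$ in place of $T_i$ in \eqref{eq:def}, one gets the smaller class of \emph{algebraically constructible} functions.

A semialgebraic set $X\subset\R^n$ is \emph{arc-symmetric} if it contains every analytic arc $(-1,1)\to\R^n$ whose restriction to $(-1,0)$ lies in $X$. Such sets were introduced by Kurdyka \cite{Ku}. They are closed, and they include all algebraic sets. We write $\A(X)$ for the ring of semialgebraic functions on $X$ that are \emph{arc-analytic}, i.e., whose composite with each analytic arc in $X$ is analytic. A function on $X$ is called Nash constructible if its extension by zero to $\R^n$ is so. For algebraic $X$, this agrees with the definition above. Here is our main result.

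\begin{theorem}
\label{thm:main}
Let $X\subset\R^n$ be an arc-symmetric semialgebraic set of dimension $d$. For a constructible function $\varphi:X\to\Z$, the following are equivalent.
\begin{itemize}
\item[(i)] $\varphi$ is Nash constructible.
\item[(ii)] $\varphi=\sgn f_1+\dots+\sgn f_r$ for some $f_1,\dots,f_r\in\A(X)$.
\item[(iii)] Whenever $\gamma:(-1,1)^k\to X$ is a Nash map such that $\varphi\circ\gamma$ is constant on each of the $2^k$ open orthants of the cube, the arithmetic mean of these $2^k$ constants is an integer.
\end{itemize}
If these conditions hold, then in (ii) one can take $r\leq2^{d+2}\max|\varphi|$, and the $f_i$ can be chosen to be restrictions of elements of $\A(\R^n)$.
\end{theorem}

Algebraically and Nash constructible functions were introduced by McCrory and Parusi\'nski \cite{MP1} to study the local topology of algebraic and arc-symmetric sets. Parusi\'nski and Szafraniec \cite{PS} and Coste and Kurdyka \cite{CK} showed that the algebraically constructible functions are the sums of signs of polynomials. Bonnard \cite{Bo2} proved the equivalence of (i) and (ii) for \emph{compact} algebraic sets, together with a criterion in terms of fans and a bound on the number of summands. She also proved that (ii) implies (i) without compactness. In their survey \cite{MP2}, McCrory and Parusi\'nski point out that no such representation was available in the non-compact case, and that it was therefore unknown whether $\frac12(\varphi^4-\varphi^2)$ is Nash constructible whenever $\varphi$ is. Theorem~\ref{thm:main} settles both problems.

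Condition (iii) is a higher-dimensional form of arc-symmetry. For $k=1$ it says that $\varphi$ has the same parity on the two halves of a small Nash arc. In the compact case, it may be regarded as a geometric version of Bonnard's fan criterion. What matters in general is that (iii) imposes nothing at infinity.

\begin{remark}
\label{rem:compact}
Theorem~\ref{thm:main} cannot be obtained by passing to an algebraic compactification. Let $H=\{xy=1,\ x>0\}\subset\R^2$. Then $\one_H$ is Nash constructible. In any algebraic compactification of $\R^2$, the arc $t\mapsto(t,1/t)$ extends to a Nash arc at $t=0$, and $\one_H$ takes the values $0$ and $1$ on its two halves. By (iii), no extension of $\one_H$ to the compactification is Nash constructible.
\end{remark}

The difficulty at infinity is removed by Lemma~\ref{lem:fans}, which controls the fans of the field of fractions of the ring of Nash functions on an arbitrary connected Nash manifold.

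\medskip
Section~\ref{sec:prelim} collects the results that we quote, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:operators}, we answer the question of McCrory and Parusi\'nski and show that Nash constructibility is a local property. In Section~\ref{sec:powers}, we describe the Nash constructible functions divisible by a given power of $2$.

\section{Preliminaries}
\label{sec:prelim}

Let $\int\varphi\,d\chi$ denote integration with respect to the Euler characteristic with compact supports. The \emph{direct image} of a constructible function $\varphi$ by a proper regular map $p$ is $(p_*\varphi)(x)=\int_{p^{-1}(x)}\varphi\,d\chi$. The \emph{link} $\Lambda\varphi(x)$ is the integral of $\varphi$ over a sufficiently small sphere centred at $x$. We shall use three facts from \cite{MP1} (see also \cite{MP2}), none of which requires compactness.
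\begin{itemize}
\item[(C1)] Nash constructible functions form a ring containing the signs of polynomials. They are preserved by inverse images under regular maps and by direct images under proper regular maps.
\item[(C2)] The characteristic function of an arc-symmetric semialgebraic set is Nash constructible.
\item[(C3)] If $\varphi$ is Nash constructible, then so is $\frac12\Lambda\varphi$. In particular, $\frac12\Lambda\varphi$ is integer-valued.
\end{itemize}

\medskip
A submanifold of $\R^N$, or a map between such submanifolds, is \emph{Nash} if it is analytic and semialgebraic. Let $M$ be a closed Nash submanifold of $\R^N$, and let $\Na(M)$ be its ring of Nash functions.
\begin{itemize}
\item[(N1)] (Mostowski; \cite[Thm.\,2.7.2]{BCR}.) Given two disjoint closed semialgebraic subsets of $M$, some element of $\Na(M)$ is positive on the first and negative on the second.
\item[(N2)] (Efroymson; \cite[Cor.\,8.9.13]{BCR}.) Every element of $\Na(M)$ extends to a Nash function on $\R^N$.
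\item[(N3)] (\cite[Sec.\,8.8]{BCR}.) The real spectrum $\Sper\Na(M)$ is the space of ultrafilters of semialgebraic subsets of $M$.
\end{itemize}
We say that $\alpha\in\Sper\Na(M)$ \emph{lies in} a semialgebraic set $S$ if $S$ belongs to the ultrafilter $\alpha$. Thus $\alpha$ lies in the zero set of $g\in\Na(M)$ if and only if $g$ belongs to the support of $\alpha$. If a specialization of $\alpha$ lies in an open semialgebraic set, then so does $\alpha$.

If $M$ is connected and of dimension $d$, then $\Na(M)$ is a domain, and its field of fractions $K$ has transcendence degree $d$ over $\R$. The orderings of $K$ are the points of $\Sper\Na(M)$ with support $(0)$. A semialgebraic subset of $M$ has dimension $d$ if and only if some ordering of $K$ lies in it.

\medskip
Next, let $K$ be any formally real field. We regard its orderings as characters $K^*\to\{\pm1\}$. A (finite) \emph{fan} is a non-empty finite set of orderings that is closed under products of three elements. In other words, it is a coset of a finite group of characters. A valuation ring of $K$ is \emph{compatible} with an ordering if it is convex for it, and the ordering then induces one on the residue field. A \emph{signature} is a function $\Sper K\to\Z$ of the form $\sgn g_1+\dots+\sgn g_r$, with $g_i\in K^*$.
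\begin{itemize}
\item[(F1)] (Br\"ocker's trivialization theorem; see \cite{Lam}.) For every fan $F$, there is a valuation ring of $K$, compatible with all members of $F$, on whose residue field $F$ induces at most two orderings.
\item[(F2)] (Representation theorem of Becker and Br\"ocker \cite{BB}; see also \cite{Lam}.) A continuous function $\psi:\Sper K\to\Z$ is a signature if and only if $\sum_{\alpha\in F}\psi(\alpha)$ is divisible by $|F|$ for every fan $F$.
\end{itemize}

The following estimate is needed only for the bound on $r$ in Theorem~\ref{thm:main}. Estimates of this kind, with better constants, are due to Bonnard \cite{Bo1}. We include a short proof.

\begin{lemma}
\label{lem:length}
Suppose that $K$ has transcendence degree $d$ over $\R$. Then every signature $\psi$ with $|\psi|\leq m$ is a sum of at most $2^dm$ signs.
\end{lemma}

\begin{proof}
First, every fan $F$ of $K$ has at most $2^d$ elements. Indeed, take a valuation ring as in (F1), and let $\Gamma$ be its value group. An ordering of the residue field has $|\Gamma/2\Gamma|$ compatible liftings to $K$. By Abhyankar's inequality, either the residue field is $\R$ and $|\Gamma/2\Gamma|\leq2^d$, or $|\Gamma/2\Gamma|\leq2^{d-1}$.

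We now use the theory of spaces of orderings \cite{Ma}, in which a form is anisotropic precisely when it has the least dimension among the forms with its signature. By Marshall's isotropy theorem, an anisotropic form remains anisotropic on some finite subspace. It therefore suffices to prove the following claim: on a finite space of orderings $\mathcal{X}$ whose fans have at most $2^s$ elements, every signature $\psi$ with $|\psi|\leq m$ comes from a form of dimension at most $2^sm$.

We use induction on $|\mathcal{X}|$, the case of one point being clear. By Marshall's structure theorem, any other finite space is a direct sum of two smaller spaces, or an extension of a smaller space $\mathcal{X}'$ by a group $\{1,a\}$. In the first case, represent $\psi$ on each summand by a form of dimension at most $2^sm$. The two dimensions have the same parity. We equalize them by adding hyperbolic planes to the shorter form, and then combine the two forms. In the second case, $\psi=\psi_0+\psi_1\sgn a$, where $\psi_0$ and $\psi_1$ are signatures on $\mathcal{X}'$. They are bounded by $m$, because $|\psi_0\pm\psi_1|\leq m$. The fans of $\mathcal{X}'$ have at most $2^{s-1}$ elements, so each $\psi_i$ comes from a form of dimension at most $2^{s-1}m$.
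\end{proof}

Finally, we need embedded resolution of singularities (\cite{Hi}, \cite{BM}) in the following form.
\begin{itemize}
\item[(R)] Let $Y\subset\R^n$ be an algebraic set of dimension $d$, and let $S\subset Y$ be semialgebraic, with $\dim S<d$. There exist an algebraic set $\Sigma$, with $S\subset\Sigma\subset Y$ and $\dim\Sigma<d$, and a finite composite $\pi:\widetilde{R}\to\R^n$ of blowings-up with nonsingular centres lying over $\Sigma$, with the following properties. The strict transform $\widetilde{Y}$ of $Y$ is nonsingular of pure dimension $d$, and $\widetilde{Y}\cap\pi^{-1}(\Sigma)$ is a union of nonsingular hypersurfaces of $\widetilde{Y}$ with normal crossings.
\end{itemize}
We regard $\widetilde{R}$ as an algebraic subset of some $\R^N$. To return from $\widetilde{Y}$ to $\R^n$, we use a construction from the work of Adamus and Seyedinejad \cite[Secs.\,3 and 5]{AS}.

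\begin{lemma}
\label{lem:push}
In the situation of (R), let $g\in\Na(\widetilde{Y})$, and let $\Sigma'\subset\R^n$ be an algebraic set containing $\Sigma$. There exists $f\in\A(\R^n)$ such that $f=0$ on $\Sigma'$ and $\sgn(f\circ\pi)=\sgn g$ on $\widetilde{Y}\setminus\pi^{-1}(\Sigma')$.
\end{lemma}

\begin{proof}
By (N2), $g$ extends to $G\in\Na(\R^N)$. Choose a polynomial $h\geq0$ with zero set $\Sigma'$. Put $f=h\cdot(G\circ\pi^{-1})$ outside $\Sigma'$, and $f=0$ on $\Sigma'$. This function is semialgebraic and has the required signs. Let $\gamma$ be an analytic arc in $\R^n$. If $h\circ\gamma\equiv0$, then $f\circ\gamma\equiv0$. Otherwise, $\gamma^{-1}(\Sigma')$ is discrete, and $\gamma$ lifts to an analytic arc $\widetilde\gamma$ in $\widetilde{R}$. Then $f\circ\gamma=(h\circ\gamma)(G\circ\widetilde\gamma)$ is analytic.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

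The substantial implication is from (iii) to (ii). We prove it by applying (F2) to the Nash functions on a resolution of the support of $\varphi$. On a non-compact manifold, the valuation ring given by (F1) need not contain all Nash functions. The next lemma shows that it can always be replaced by one that does. The use of square roots of positive functions in its proof goes back to Mostowski's proof of (N1).

\begin{lemma}
\label{lem:fans}
Let $M$ be a connected Nash manifold, let $A=\Na(M)$, and let $F$ be a fan of the field of fractions $K$ of $A$. There is a valuation ring $B$ of $K$ which contains $A$, is compatible with all members of $F$, and has the following property. If $\p=\m_B\cap A$, then $F$ induces at most two orderings on the field of fractions $\kappa(\p)$ of $A/\p$.
\end{lemma}

\begin{proof}
Let $B_0$ be given by (F1), and let $B$ be the subring of $K$ generated by $B_0$ and $A$. As an overring of $B_0$, it is a valuation ring compatible with all members of $F$. If $A\subset B_0$, then $B=B_0$ and we are done. Suppose then that there exists $a_0\in A\setminus B_0$. We claim that $F$ induces only one ordering on $\kappa(\p)$.

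If not, there are $\alpha_1,\alpha_2\in F$ and $g\in A\setminus\p$ such that $g>0$ in $\alpha_1$ and $g<0$ in $\alpha_2$. Since $g$ is a unit of $B$, we can write $1/g=b_1a_1+\dots+b_la_l$, with $b_i\in B_0$ and $a_i\in A$. Set
\[
\rho=1+a_0^2+a_1^2+\dots+a_l^2,\qquad u=g\rho^2 .
\]
We have $|a_i|\leq\rho$ in every ordering. The convexity of $B_0$ therefore gives $a_i/\rho\in B_0$ for all $i$, and $\rho\notin B_0$. Hence $1/(g\rho)\in B_0$ and $1/\rho\in\m_{B_0}$. It follows that $1/u\in\m_{B_0}$, and so $u\notin B_0$.

The function $\sqrt{1+u^2}$ is the square of a Nash function, so it is positive in every ordering of $K$. Consider
\[
w=\sqrt{1+u^2}+u\ \in A .
\]
In $\alpha_1$ we have $w>u>0$, whence $w\notin B_0$. In $\alpha_2$ we have $1/w=\sqrt{1+u^2}-u>1$, whence $0<w<1$ and $w\in B_0$. This is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:generic}
Let $M$ be a connected component of a nonsingular real algebraic set of pure dimension $d$. Let $D_1,\dots,D_s$ be the intersections with $M$ of nonsingular algebraic hypersurfaces with normal crossings, and let $D=\bigcup_jD_j$. Let $\psi:M\to\Z$ be a constructible function which is locally constant on $M\setminus D$, satisfies condition (iii) of Theorem~\ref{thm:main}, and is bounded by $m$ in absolute value. Then there are $g_1,\dots,g_r\in\Na(M)$, with $r\leq2^dm$, such that $\psi=\sum_i\sgn g_i$ outside a semialgebraic set of dimension less than $d$.
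\end{proposition}

\begin{proof}
We first describe $\psi$ near a point $x\in M$. Let $I=\{j:x\in D_j\}$. Choose a Nash chart $(-1,1)^d$ centred at $x$ in which each $D_j$ with $j\in I$ is a coordinate hyperplane $\{x_j=0\}$, and which meets no other $D_j$. Outside $D$, the value of $\psi$ in this chart depends only on the signs of the $x_j$, $j\in I$. Hence
\begin{equation}
\label{eq:local}
\psi=\sum_{S\subset I}b_S\prod_{j\in S}\sgn x_j
\end{equation}
there, for unique rational numbers $b_S$. Given $U\subset I$, let the coordinates $x_j$ with $j\in I\setminus U$ vary, and fix all the other coordinates at $1/2$. The mean of $\psi$ over the open orthants of the resulting cube is $\sum_{S\subset U}b_S$. By (iii), this is an integer for every $U$. Induction on $|U|$ shows that all the $b_S$ are integers.

Let $A=\Na(M)$, and let $K$ be its field of fractions. By (N3), $\psi$ defines a continuous function on $\Sper K$. We shall verify the condition in (F2). Let $F$ be a fan of $K$, and let $\p$ be as in Lemma~\ref{lem:fans}. Let $\mathcal{T}$ be the set of orderings induced by $F$ on $\kappa(\p)$, so that $|\mathcal{T}|\leq2$. We view its elements as points of $\Sper A$ with support $\p$. For $\tau\in\mathcal{T}$, let $F_\tau$ be the set of those $\alpha\in F$ which induce $\tau$. Each of them specializes to $\tau$.

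The fan $F$ is a coset of a finite group of characters. Let $H$ be the subgroup formed by those characters in this group that are trivial on $A\setminus\p$. Then each $F_\tau$ is a coset of $H$, and $|F|=|\mathcal{T}|\,|H|$.

Next, we locate $\mathcal{T}$ with respect to $D$. Choose $\delta_j\in A$ with zero set $D_j$, and put
\[
J=\{j:\delta_j\in\p\},\qquad\delta=\sum_{j\in J}\delta_j^2 .
\]
All members of $\mathcal{T}$ lie in the closed Nash submanifold $D_J=\{\delta=0\}$, which equals $M$ if $J=\varnothing$. Let $C$ be a connected component of $D_J$ in which one of them lies. By (N1), some $g\in A$ is positive on $C$ and negative on $D_J\setminus C$. Then $g^2+\delta^2>0$ on $M$, and $C$ is the zero set of the Nash function $\sqrt{g^2+\delta^2}-g$. This function therefore belongs to $\p$, and so every member of $\mathcal{T}$ lies in $C$.

For $j\in J$, there are finitely many elements of $A$ vanishing on $D_j$ whose gradients on $M$ have no common zero on $D_j$. One of them, say $u_j$, thus satisfies $\|\nabla u_j\|^2\notin\p$. Set
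\[
e=\prod_{j\in J}\|\nabla u_j\|^2\,\prod_{j\notin J}\delta_j\ \in A\setminus\p,\qquad C^\circ=C\setminus\{e=0\}.
\]
Every member of $\mathcal{T}$ lies in $C^\circ$. In particular, $e$ does not vanish identically on the connected analytic manifold $C$, so $C^\circ$ is dense in $C$. Near a point $y\in C^\circ$, the $u_j$ form part of a coordinate system in which $D=\{\prod_{j\in J}u_j=0\}$. By \eqref{eq:local}, there are unique integers $c_S(y)$ such that
\begin{equation}
\label{eq:along}
\psi=\sum_{S\subset J}c_S(y)\sgn u_S,\qquad\text{where } u_S=\prod_{j\in S}u_j ,
\end{equation}
near $y$ and outside $D$. The functions $c_S$ are locally constant on $C^\circ$.

We claim that the parity of each $c_S$ is constant on the whole of $C^\circ$. Let $x\in C$, and consider \eqref{eq:local} at $x$, where now $I\supset J$. If $y\in C^\circ$ is in the chart at $x$, then near $y$ the functions $u_j/x_j$ for $j\in J$, and $x_j$ for $j\in I\setminus J$, have constant non-zero signs. Comparing \eqref{eq:local} with \eqref{eq:along}, we get
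\[
c_S(y)\equiv\sum_{U\subset I\setminus J}b_{S\cup U}\pmod2 .
\]
The right side does not depend on $y$. As $C^\circ$ is dense in $C$, the parity of $c_S$ extends to a locally constant function on $C$. Since $C$ is connected, the claim follows.

For $\tau\in\mathcal{T}$, let $C_\tau$ be the connected component of $C^\circ$ in which $\tau$ lies, and let $c_S(\tau)$ be the value of $c_S$ on $C_\tau$. The semialgebraic set
\[
W=\Big\{x\in M\setminus D:\ \psi(x)\neq\sum_{S\subset J}c_S(\tau)\sgn u_S(x)\Big\}
\]
has closure disjoint from $C_\tau$, by \eqref{eq:along}. So $\tau$ lies in the open set $M\setminus\overline{W}$, and hence so does every $\alpha\in F_\tau$. Since $\alpha$ does not lie in $D$, we obtain
\[
\psi(\alpha)=\sum_{S\subset J}c_S(\tau)\,\alpha(u_S)\qquad\text{for all }\alpha\in F_\tau .
\]
Let $\mathcal{S}$ be the family of those $S\subset J$ for which every character in $H$ takes the value $1$ at $u_S$. The sum of $\alpha(u_S)$ over the coset $F_\tau$ is $\pm|H|$ if $S\in\mathcal{S}$, and $0$ otherwise. Therefore
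\[
\sum_{\alpha\in F_\tau}\psi(\alpha)=|H|\,n_\tau,\qquad\text{where } n_\tau\in\Z\ \text{ and }\ n_\tau\equiv\sum_{S\in\mathcal{S}}c_S(\tau)\pmod2 .
\]
By the claim, the parity of $n_\tau$ does not depend on $\tau$. Since $|\mathcal{T}|\leq2$, the sum $\sum_\tau n_\tau$ is divisible by $|\mathcal{T}|$. Thus $\sum_{\alpha\in F}\psi(\alpha)$ is divisible by $|F|$.

By (F2) and Lemma~\ref{lem:length}, we have $\psi=\sum_{i=1}^r\sgn g_i$ on $\Sper K$, with $g_i\in K^*$ and $r\leq2^dm$. After multiplying the $g_i$ by squares, we may assume that they belong to $A$. No ordering of $K$ lies in the subset of $M$ on which $\psi\neq\sum_i\sgn g_i$, so this subset has dimension less than $d$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

(ii)$\Rightarrow$(i). Given $f\in\A(X)$, consider the semialgebraic set
\[
E=\Big\{(x,s,t)\in X\times\R^2:\ s^2+t^2=1,\ \ t^2=\frac{f(x)}{1+f(x)^2},\ \ s>0\Big\}.
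\]
Suppose that one half of an analytic arc lies in $E$. Then the whole arc lies in $X\times\R^2$ and satisfies the two equations. These force $s^2\geq1/2$, so $s$ stays positive along the arc. Thus $E$ is arc-symmetric, and $\one_E$ is Nash constructible by (C2). Its direct image under the proper projection $\R^n\times S^1\to\R^n$ equals $1+\sgn f$ on $X$, and $0$ elsewhere. By (C1) and (C2), $\sgn f$ is Nash constructible on $X$.

\smallskip
(i)$\Rightarrow$(iii). Extend $\varphi$ by zero to $\R^n$, and let $\gamma$ be as in (iii). By the Artin--Mazur theorem (\cite[Thm.\,8.4.4]{BCR}), there are a nonsingular algebraic set $V$ of dimension $k$, a Nash diffeomorphism $\sigma$ from $(-1,1)^k$ onto an open subset $\Omega$ of $V$, and polynomial maps $\xi:V\to\R^k$ and $G:V\to\R^n$, such that $\xi\circ\sigma=\mathrm{id}$ and $G\circ\sigma=\gamma$. Put $V_j=V\cap\{\xi_{j+1}=\dots=\xi_k=0\}$, and define functions $\psi_j$ on $V_j$ by
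\[
\psi_k=\varphi\circ G,\qquad\psi_{j-1}=\frac{(-1)^{j-1}}{2}\,\Lambda\big(\psi_j\sgn\xi_j^2\big)\Big|_{V_{j-1}},
\]
where the link is taken in $V_j$. By (C1) and (C3), all the $\psi_j$ are Nash constructible.

Suppose that $\psi_j$ is constant on the open orthants of the cube $\Omega\cap V_j$, and take a point in an open orthant of $\Omega\cap V_{j-1}$. A small sphere around it in $V_j$, with $\{\xi_j=0\}$ removed, consists of two open cells of dimension $j-1$. Hence the value of $\psi_{j-1}$ at this point is the mean of the values of $\psi_j$ on the two adjacent orthants. By descending induction, the mean in (iii) equals $\psi_0(\sigma(0))$, which is an integer.

\smallskip
(iii)$\Rightarrow$(ii). Extend $\varphi$ by zero to $\R^n$. The extension satisfies (iii) on $\R^n$. Indeed, let $\gamma:(-1,1)^k\to\R^n$ be a Nash map with $\varphi\circ\gamma$ constant on the open orthants. If $\gamma^{-1}(X)$ has an interior point, then arc-symmetry, applied along segments, shows that $\gamma$ maps into $X$. If it has none, then all the constants are zero.

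The Zariski closure of $X$ has dimension $d$. It therefore suffices to prove the following statement, which also gives the last assertion of the theorem.
\begin{quote}
Let $\varphi:\R^n\to\Z$ be a constructible function which satisfies (iii), has $|\varphi|\leq m$, and vanishes outside an algebraic set $Y$ of dimension $d$. Then $\varphi$ is a sum of at most $(2^{d+2}-2)m$ signs of elements of $\A(\R^n)$.
\end{quote}
We use induction on $d$, starting from the trivial case $Y=\varnothing$, $d=-1$.

Let $d\geq0$. The set $S$ of points at which $\varphi|_Y$ is not locally constant is semialgebraic, of dimension less than $d$. Apply (R) to $Y$ and $S$. The function $\psi=\varphi\circ\pi|_{\widetilde{Y}}$ satisfies (iii), because $\pi$ is a Nash map, and it is locally constant outside $\pi^{-1}(\Sigma)$. Apply Proposition~\ref{prop:generic} on each connected component of $\widetilde{Y}$, and add zero functions so that all the lists have the same length. We obtain $g_1,\dots,g_r\in\Na(\widetilde{Y})$, with $r\leq2^dm$, and a semialgebraic set $L\subset\widetilde{Y}$ of dimension less than $d$, such that $\psi=\sum_i\sgn g_i$ on $\widetilde{Y}\setminus L$.

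Let $\Sigma'\subset Y$ be the Zariski closure of $\Sigma\cup\pi(L)$. It has dimension less than $d$. Lemma~\ref{lem:push} gives $f_1,\dots,f_r\in\A(\R^n)$ which vanish on $\Sigma'$ and satisfy $\varphi=\sum_i\sgn f_i$ on $Y\setminus\Sigma'$. Let $q$ be a polynomial with zero set $Y$. Then, on all of $\R^n$,
\begin{equation}
\label{eq:step}
\varphi=\varphi\cdot\one_{\Sigma'}+\sum_{i=1}^r\big(\sgn f_i+\sgn(-q^2f_i)\big).
\end{equation}
The function $\varphi\cdot\one_{\Sigma'}$ is the extension by zero of $\varphi|_{\Sigma'}$, so it satisfies (iii), as we saw above. It is also bounded by $m$. By the inductive hypothesis, it is a sum of at most $(2^{d+1}-2)m$ signs. Together with the at most $2^{d+1}m$ remaining signs in \eqref{eq:step}, this gives the required representation. \qed

\begin{remark}
\label{rem:sharp}
The proof uses condition (iii) only for $k\leq\dim X$, and this range cannot be reduced. For $d\geq1$, the function on $\R^d$ which equals $2^{d-1}$ on the open positive orthant and $0$ elsewhere satisfies (iii) for all $k<d$, but not for $k=d$.
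\end{remark}

\section{Operators and locality}
\label{sec:operators}

Throughout this section, $X\subset\R^n$ is an arc-symmetric semialgebraic set. The first part of the next corollary answers the question from \cite{MP2}.

\begin{corollary}
\label{cor:operators}
Let $\varphi$ be a Nash constructible function on $X$.
\begin{itemize}
\item[(i)] The function $\frac12(\varphi^4-\varphi^2)$ is Nash constructible.
\item[(ii)] More generally, let $P:\Z\to\Z$ be any map such that $P\circ\theta$ is algebraically constructible for every algebraically constructible function $\theta$. Then $P\circ\varphi$ is Nash constructible.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\varphi=s_1+\dots+s_r$, where $s_i=\sgn f_i$ and $f_i\in\A(X)$. The $s_i$ belong to the ring $\mathcal{C}$ of Nash constructible functions on $X$, and $s_i^4=s_i^2$. Modulo the ideal $2\mathcal{C}$, we thus have
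\[
\varphi^4\equiv\sum_is_i^4=\sum_is_i^2\equiv\varphi^2 ,
\]
which proves (i).

For (ii), let $\theta(y)=\sum_i\sgn y_i$ on $\R^r$, and let $f=(f_1,\dots,f_r)$. By assumption and by \cite{PS} or \cite{CK}, there are polynomials $Q_j$ such that $P\circ\theta=\sum_j\sgn Q_j$. Hence $P\circ\varphi=\sum_j\sgn(Q_j\circ f)$, and each $Q_j\circ f$ belongs to $\A(X)$.
\end{proof}

Definition \eqref{eq:def} involves finitely many globally defined maps. Nevertheless, it can be checked on an arbitrary open cover of $X$, even an infinite one.

\begin{corollary}
\label{cor:local}
Let $\varphi$ be a constructible function on $X$. Suppose that, near each point of $X$, it coincides either with a Nash constructible function or with a finite sum of signs of real-analytic functions. Then $\varphi$ is Nash constructible.
\end{corollary}

\begin{proof}
We check condition (iii) of Theorem~\ref{thm:main}. The cube may be shrunk without changing the mean, so only the germ of $\varphi$ at $\gamma(0)$ matters. If this is the germ of a Nash constructible function, we are done.

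Otherwise, near $0$ we have $\varphi\circ\gamma=\sum_i\sgn h_i$, where the $h_i$ are non-zero analytic germs. Choose positive real numbers $w_1,\dots,w_k$ which are linearly independent over $\mathbb{Q}$. The Taylor series of $h_i$ has a unique monomial $c_ix^{a_i}$ of least weight with respect to them. For $\varepsilon\in\{\pm1\}^k$ and small $t>0$, we get
\[
\sgn h_i(\varepsilon_1t^{w_1},\dots,\varepsilon_kt^{w_k})=\varepsilon^{a_i}\sgn c_i .
\]
The mean of the right side over all $\varepsilon$ is $0$ or $\pm1$. Hence the mean in (iii) is an integer.
\end{proof}

\section{Divisibility by powers of two}
\label{sec:powers}

The proof of Theorem~\ref{thm:main} also yields generators for the Nash constructible functions whose values are divisible by $2^k$. We need one more result on quadratic forms, namely Lam's conjecture, proved by Dickmann and Miraglia \cite{DM}. It states that, over a formally real field $K$, every signature with values in $2^k\Z$ is an integer linear combination of functions $\prod_{j=1}^k(1+\sgn g_j)$, with $g_j\in K^*$.

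Let us call a subset of $\R^n$ \emph{$k$-basic} if it has the form
\[
\{q=0,\ f_1>0,\dots,f_k>0\},
\]
where $q$ is a polynomial and $f_1,\dots,f_k\in\A(\R^n)$.

\begin{proposition}
\label{prop:powers}
Let $k\geq1$, and let $\theta$ be a constructible function on $\R^n$. Then $2^k\theta$ is Nash constructible if and only if $\theta$ is an integer linear combination of characteristic functions of $k$-basic sets.
\end{proposition}

\begin{proof}
For a $k$-basic set $E$ as above, we have
\[
2^k\one_E=(1-\sgn q^2)\prod_{j=1}^k\big(\sgn f_j+\sgn f_j^2\big).
\]
This function is Nash constructible, by Theorem~\ref{thm:main} and (C1).

Conversely, suppose that $\varphi=2^k\theta$ is Nash constructible. We use induction on the dimension $d$ of the Zariski closure $Y$ of $\{\theta\neq0\}$. Take $\pi$, $\Sigma$ and $\widetilde{Y}$ as in the proof of Theorem~\ref{thm:main}. By Proposition~\ref{prop:generic}, on each connected component $M$ of $\widetilde{Y}$ the function $\varphi\circ\pi$ defines a signature of the field of fractions of $\Na(M)$. Its values lie in $2^k\Z$, so \cite{DM} applies to it. Clear denominators by squares, and extend the resulting Nash functions by zero to the other components. We obtain integers $m_i$ and functions $g_{ij}\in\Na(\widetilde{Y})$ such that
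\[
\theta\circ\pi=\sum_im_i\one_{\{g_{i1}>0,\dots,g_{ik}>0\}}
\]
on $\widetilde{Y}\setminus L$, for a semialgebraic set $L$ of dimension less than $d$.

Let $\Sigma'$ be the Zariski closure of $\Sigma\cup\pi(L)$, and let $f_{ij}\in\A(\R^n)$ be obtained from $g_{ij}$ by Lemma~\ref{lem:push}. Since the $f_{ij}$ vanish on $\Sigma'$, we have
\[
\theta=\theta\cdot\one_{\Sigma'}+\sum_im_i\one_{Y\cap\{f_{i1}>0,\dots,f_{ik}>0\}} .
\]
The sets in the last sum are $k$-basic. The function $2^k\theta\cdot\one_{\Sigma'}$ is Nash constructible and $\dim\Sigma'<d$, so the inductive hypothesis applies to $\theta\cdot\one_{\Sigma'}$.
\end{proof}

\end{document}
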